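\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thrm]{Fact}
\newtheorem{rmrk}[thrm]{Remark}

\def\rank{\mathsf{rank}}
\def\cl{\mathsf{cl}}
\def\Read{\mathsf{read}}
\def\inv{^{-1}}
\def\leff{\le_{\mathsf{ff}}}

\begin{document}

\title[On the free factor problem]{On the complexity of the free factor problem, for plain and compressed words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free groups, free factors, Whitehead graphs, straight-line programs, algorithms}

\begin{abstract}
We show that one can decide in quasi-linear time whether a finitely generated subgroup is a free factor of a free group, the rank being part of the input. In fixed rank, primitivity is decided in linear time. Earlier algorithms have at least quadratic bounds. We also show that the problem can be solved in polynomial time when the generators are given by straight-line programs. This answers a question of Kapovich on compressed primitivity, and the proof answers a question of Lohrey on compressed subgroup membership.
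\end{abstract}

\maketitle

Many questions on free groups can be turned into questions on words and finite graphs, and the tools of string and graph algorithms then become available. In this paper we apply these tools to one of the oldest such questions.

Let $F=F(A)$ be the free group on an alphabet $A$ with $r$ letters. A subgroup $H$ is a \textit{free factor} of $F$, written $H\leff F$, if some basis of $H$ extends to a basis of $F$. A word is \textit{primitive} if it belongs to a basis. The \textit{free factor problem} asks whether $H\leff F$, given generators of $H$ of total length $\ell$. Silva and Weil \cite{SW} solved it in time $O(\ell^{2d+2}\log(\ell r))$, where $d=r-\rank(H)$, and asked for an algorithm polynomial in both $\ell$ and $r$. Roig, Ventura and Weil \cite{RVW} found one. Its running time bound is at least quadratic in $\ell$, even for a single word in fixed rank.

We go further in two directions. First, we solve the problem in time
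$$O\big(\ell\,(\alpha(\ell)+\lambda(r))\big),\qquad\text{where }\lambda(r)=(\log r\,\log\log r)^2$$
and $\alpha$ is the inverse Ackermann function (Theorem~\ref{plain}). For primitivity the term $\alpha(\ell)$ disappears, so that the algorithm is linear in every fixed rank.

Second, we solve the problem in polynomial time when the generators are given by straight-line programs, in which case $\ell$ may be exponential in the size of the input (Theorem~\ref{compressed}). Neither the rank nor the number of generators needs to be bounded. Kapovich \cite{Kap} recently asked whether this is possible for a single word in fixed rank $r\ge3$. Both results extend to the relation $H\leff K$ between two given subgroups (Corollary~\ref{HK}).

The two algorithms rest on Whitehead's cut vertex criterion. The first one performs many moves, but pays only for the letters that they erase. The second one performs long moves, and our main combinatorial result is that $O(r^3\log\ell)$ of them suffice if they are taken in the right order (Section~\ref{unzip}). We also need to fold a compressed graph in polynomial time, which solves the fully compressed membership problem for free groups (Theorem~\ref{folding}).

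We do not know whether the factors $\alpha(\ell)$ and $\lambda(r)$ can be removed, and we make no claim about the more general Whitehead minimization problem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

Let $\tilde A=A\cup A\inv$. Throughout, $H$ is generated by non-empty reduced words $h_1,\ldots,h_n$ of total length $\ell$, with $n\ge1$ (the trivial subgroup is a free factor). All algorithms are deterministic, and run on a random access machine with words of logarithmic size. Logarithms are in base 2, and $r$ and $\ell$ are rounded up to 4 in complexity bounds.

If $L\leff F$ and $M\le F$, then $L\cap M\leff M$. It follows that there is a least free factor $\cl(H)$ of $F$ containing $H$, and that a free factor $L\ge H$ equals $\cl(H)$ exactly when no proper free factor of $L$ contains $H$, see \cite{MVW}. Of course, $H\leff F$ if and only if $H=\cl(H)$.

\subsection{On word graphs}

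The edges of our graphs come in pairs $e,\bar e$. An edge has an origin $o(e)$ and a terminus $t(e)=o(\bar e)$, and the \textit{valence} of a vertex is the number of edges with that origin. The \textit{rank} of a connected graph is that of its fundamental group.

A \textit{word graph} is a finite graph in which each edge $e$ has a non-empty reduced label $\sigma(e)\in\tilde A^*$, with $\sigma(\bar e)=\sigma(e)\inv$. Subdividing its edges into single letters yields an automaton, whose states we call \textit{points}. The \textit{trace} of a path of this automaton is the sequence of the edges whose last letter it reads. The graph is \textit{folded} if the automaton is deterministic.

A \textit{fold} identifies two distinct transitions with the same origin and label. The \textit{flower} of $h_1,\ldots,h_n$ consists of $n$ loops at a base vertex, labeled by these words. Folding it as long as possible, in any order, yields the Stallings graph $\Gamma_A(H)$ \cite{Stallings}. A reduced word lies in $H$ if and only if it labels a loop at the base of $\Gamma_A(H)$. In any connected graph, the edges outside a spanning tree index a basis of the fundamental group, and a reduced loop is rewritten as a reduced word on this basis by erasing the edges of the tree.

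The following variant of Touikan's bound \cite{Touikan} keeps track of the alphabet.

\begin{fact}\label{plainfold}
One can compute $\Gamma_A(H)$ in time $O(\ell(\alpha(\ell)+\log^2r))$.
\end{fact}

\begin{proof}
Keep the classes of identified points in a union-find structure. Each class has a balanced search tree holding at most one outgoing transition per letter. When two transitions compete for a letter, one is discarded and their targets are scheduled for merging; this happens $O(\ell)$ times. Weigh a class by the number of transitions of the flower that start in it, and merge by inserting the entries of the lighter class, of weight $k$, into the tree of the other. This takes at most $\min(k,2r)$ insertions. A transition is on the lighter side of $O(\log r)$ merges with $k<2r$, and there are $O(\ell/r)$ merges with $k\ge2r$. So there are $O(\ell\log r)$ insertions, each of cost $O(\log r)$.
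\end{proof}

\subsection{On compressed words and dynamic graphs}

A \textit{straight-line program}, or SLP, is an acyclic context-free grammar with one rule per variable. Its size $s$ is the total length of the rules, and it produces a single word, of length $2^{O(s)}$. We use the following standard results freely, see \cite{Lohrey,Schleimer,Lifshits}.

\begin{fact}\label{toolbox}
For words given by SLPs, one can compute in polynomial time their lengths, the longest common prefix of two words, the number of occurrences of a word in another, and the first such occurrence. One can also compute in polynomial time SLPs for products, inverses, powers with a binary exponent, factors between given positions, images under a substitution given by SLPs, and free reductions.
\end{fact}

A \textit{recompression} \cite{JezGrammar} of a word $x$ is a sequence of words $x=x_0,x_1,\ldots,x_R$, where $x_R$ is a single letter and each \textit{round} $x_i\to x_{i+1}$ is of one of two kinds.
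\begin{itemize}
\item Every maximal power $Y^j$ of a letter, with $j\ge2$, is replaced by a new letter $X$ depending only on $(Y,j)$. We record the rule $X\to Y^j$.
\item Two disjoint sets of letters are chosen, and every factor $YZ$ with $Y$ in the first and $Z$ in the second is replaced by a new letter $X$ depending only on $(Y,Z)$. We record the rule $X\to YZ$.
\end{itemize}
An occurrence of a letter $X$ in some $x_i$ expands to an occurrence of a word $[X]$ in $x$, which we call a \textit{block}. The rule for $X$ divides this block into its \textit{children}. The next statement is provided by the construction of \cite[Theorem 2]{I}.

\begin{fact}\label{recompression}
Given an SLP for a word $x$ of length $N\ge2$, one can compute in polynomial time the rules of a recompression of $x$ with $O(\log N)$ rounds and $O(s_0\log N)$ rules, where $s_0$ is the least size of an SLP for $x$. In particular, one obtains an SLP for $x$ of size $O(s_0\log^2N)$.
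\end{fact}

For plain words, we use data structures of a different nature.

\begin{fact}\label{dynamic}
An undirected graph on $O(r)$ nodes can be maintained under insertions and deletions of edges, in amortized time $O(\lambda(r))$ per update, so as to answer the following queries on nodes $y,z$.
\begin{itemize}
\item[(a)] In time $O(\log r)$: tell whether $y$ and $z$ are connected and, if so, give the length and the $i$-th node of the path joining them in a spanning forest, which changes only during updates \cite{HLT,AHLT}.
\item[(b)] In time $O(\lambda(r))$, if $y$ and $z$ are connected: among the other nodes whose removal separates $y$ from $z$, give the closest to $y$, or report that there is none \cite[Theorem 1]{HNRS}.
\end{itemize}
\end{fact}

\subsection{On the complexity of known algorithms}

Whitehead's algorithm \cite{Whitehead} and Gersten's version for subgroups \cite{Gersten} shorten the input by one automorphism at a time. There may be order $\ell$ rounds, and each one rewrites the whole input. Roig, Ventura and Weil \cite{RVW} find each automorphism by a minimum cut computation. This makes the cost polynomial in $r$, for instance $O(\ell^2r^3)$ for one word, but keeps the same structure. The same goes for the cut vertex algorithm, which computes $\cl(H)$ by results of Stong \cite{Stong} and Dicks \cite{Dicks}. The algorithms of Silva and Weil \cite{SW} and Puder \cite{Puder} explore quotients of $\Gamma_A(H)$, and their exponent grows with the rank difference. We know of no earlier subquadratic worst-case bound for primitivity in any rank $r\ge3$.

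Ascari \cite{Ascari} observed that the automorphisms associated with cut vertices can be chosen to act by erasing letters. This is the starting point of our first algorithm. What we add is a way to find each automorphism, and the letters that it erases, without looking at the other letters.

For compressed words, Kapovich \cite{Kap} proved that primitivity is in NP in each fixed rank, and in P in rank 2. He left open whether it is in P, or even in coNP, for fixed $r\ge3$. Linton \cite{Linton} introduced foldings with compressed labels, and solved the membership problem in polynomial time for a \textit{fixed} number of compressed generators, a partial answer to Lohrey's question. Moving along a long path at once, and counting such moves by means of logarithms of weights, is an idea that we borrow from the study of curves on surfaces \cite{AHT,EN}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A close look at the unfolding and folding of word graphs}

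\subsection{Carriers and their Whitehead graphs}

A \textit{carrier} is a connected word graph $\Delta$, with a base vertex $v_0$ and closed paths $P_1,\ldots,P_n$ at $v_0$, such that
\begin{itemize}
\item the label of $P_i$ is $h_i$, letter for letter;
\item $\sigma$ maps $\pi_1(\Delta,v_0)$ isomorphically onto a free factor $L(\Delta)$ of $F$.
\end{itemize}
The paths $P_i$ are then reduced, and $H\le L(\Delta)$. The first example is the \textit{rose}, with one vertex and one loop for each letter of $A$.

The \textit{Whitehead graph} $W$ of a carrier is an undirected multigraph. Its \textit{nodes} are the edges $e$ of $\Delta$, each located at $o(e)$, and a symbol $*$ located at $v_0$. Its edges are called \textit{turns}: each path $P_i=e_1\cdots e_k$ contributes the turns
$$\{*,e_1\},\ \{\bar e_1,e_2\},\ \ldots,\ \{\bar e_{k-1},e_k\},\ \{\bar e_k,*\}.$$
A turn joins distinct nodes located at the same vertex. We write $W_v$ for the part of $W$ located at $v$, and $m(v)$ for its number of turns. The \textit{weight} $w(e)=w(\bar e)$ is the number of occurrences of $e$ and $\bar e$ in the $P_i$. It is also the number of turns at the node $e$, so $w(e)\le m(o(e))$.

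A carrier is \textit{tidied} by the following operations, in this order.
\begin{itemize}
\item[(T1)] Discard the edges and vertices that lie on no $P_i$.
\item[(T2)] Split each vertex $v$ into one vertex per connected component of $W_v$. The base is where $*$ goes.
\item[(T3)] Erase each non-base vertex of valence 2, concatenating its two edges.
\end{itemize}
The graph stays connected, since the $P_i$ cover it. As (T1) passes to a subgraph and (T2) is undone by identifying vertices, both replace $L(\Delta)$ by one of its free factors, and (T2) lowers the rank unless it does nothing. The result is therefore a carrier, which we call \textit{tidy}: all weights are positive, every $W_v$ is connected, and non-base vertices have valence at least 3. Having rank at most $r$, it has at most $3r$ pairs of edges and $2r$ vertices.

A \textit{cut} of a tidy carrier is a pair $(C,x)$, where $x$ is an edge with origin $v$, and the nodes of $W_v-x$ are divided into non-empty sets $C$ and $C'$ with no turn between them. Its \textit{size} is the number of turns having a node in $C$. Note that $(C',x)$ is a cut as well.

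The next statement is a form of Whitehead's cut vertex lemma, compare \cite{Stong,Dicks}. We prove it by splicing Whitehead graphs, as in \cite{Manning,CM}.

\begin{prpstn}\label{nocut}
If a tidy carrier $\Delta$ has no cut, then $L(\Delta)=\cl(H)$.
\end{prpstn}

\begin{proof}
Otherwise $L=L(\Delta)$ has a basis with an element $b$ that is not needed to write the elements of $H$. Color an element of $L$ black if its reduced expression on this basis starts with $b$, and white otherwise. Then $g$ and $gh$ have the same color for all $g\in L$ and $h\in H$. Moreover, for each $k\in L$, the colors of $g$ and $gk$ differ for finitely many $g$ only.

Let $T$ be the universal cover of $\Delta$, and identify the lifts of $v_0$ with $L$. Extend the coloring to all vertices of $T$, making it constant on each lift of a fixed spanning tree of $\Delta$. Only finitely many edges have ends of different colors. Let $Y_0$ be a finite subtree containing these edges and the vertices $1$ and $b$.

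For a finite subtree $Y$, define a graph $W(Y)$ as follows. Its nodes are the edges of $T$ leaving $Y$, and a node $*_g$ for each lift $g$ of $v_0$ in $Y$. Each lift of a $P_i$ that meets $Y$ does so along a segment, and it joins the nodes by which it enters and leaves $Y$ (the node $*_g$ if it starts or ends at $g\in Y$). If $Y$ is a single vertex, then $W(Y)$ is some $W_v$, hence is connected. If $Y'$ is obtained from $Y$ by adding an adjacent vertex, then the nodes of $W(Y')$ at this vertex span a copy of some $W_v-x$. This copy is connected, as there is no cut, and contracting it to a node gives back $W(Y)$. By induction, $W(Y_0)$ is connected.

Give each node of $W(Y_0)$ the color of the vertex at which it is located. The whole subtree behind an edge leaving $Y_0$ has the color of that node. Since the two ends of a lift of $P_i$ have the same color, so do any two adjacent nodes. But $*_1$ is white and $*_b$ is black, a contradiction.
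\end{proof}

\subsection{Unzipping a carrier}\label{unzip}

It is classical that a graph can be unfolded at a cut, see \cite{Mosher,Wilton}. We select the cut carefully and unfold as far as possible.

Let $(C,x)$ be a cut of \textit{least size} $\tau$ in a tidy carrier $\Delta$. Let $v=o(x)$, and let $\mu$ be the number of turns between $C$ and $x$, so that $1\le\mu\le\tau$. Say that an edge $e$ is \textit{forced} if all the turns at $e$ lead to the same node, and this node is not $*$. An \textit{unzipping step} consists of the following operations.
\begin{itemize}
\item[(U1)] Move the nodes of $C$ to a new vertex $v'$, which becomes the base if $*\in C$. Add an edge $g$ from $v'$ to $v$, with an empty label for the moment. Insert $g$ or $\bar g$ in the $P_i$ at each of the $\mu$ turns between $C$ and $x$.
\item[(U2)] As long as $\bar g$ is forced, with neighbor $y$ say, \textit{slide $g$ over $y$}: move the terminus of $g$ to $t(y)$, append $\sigma(y)$ to $\sigma(g)$, and replace all factors $gy$ and $\bar y\bar g$ of the $P_i$ by $g$ and $\bar g$.
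\item[(U3)] Tidy the result.
\end{itemize}
In (U2) we have $y\ne\bar g$ since the paths are reduced, and $y\ne g$ since they are finite. Each slide shortens the paths, so there is a finite sequence of slides, over $y_1=x,y_2,\ldots,y_k$. Operations (U1) and (U2) are homotopy equivalences which preserve the labels of the $P_i$. Hence they produce a carrier $\Delta'$ with $L(\Delta')=L(\Delta)$.

We call the edges $g,y_1,\ldots,y_k$ and their inverses \textit{touched}. Let $D$ be the map from the nodes of $\Delta'$ to those of $\Delta$ which sends $g$ to $y_1$ and $\bar g$ to $\bar y_k$, and fixes the other nodes. The paths of $\Delta$ are recovered from those of $\Delta'$ by substituting $y_1\cdots y_k$ for $g$. This gives the following.

\begin{fact}\label{turns}
The map $D$ induces an injection from the turns of $\Delta'$ to those of $\Delta$, whose image contains every turn at an untouched node.
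\end{fact}

A step is \textit{ordinary} if it does not lower the rank. All steps but at most $r$ are ordinary. In an ordinary step, (T1) does nothing: a proper connected subgraph of the same rank omits a vertex of valence 1, whereas all non-base vertices of $\Delta'$ have valence at least 2 (note that $v$ keeps $x$ and $C'$, and that $v'$ has $g$ and $C$). Nor does (T2) do anything. As for (T3), it removes the graphs $W_v$ of the erased vertices, all of whose nodes are forced, and only renames the other nodes.

We measure progress by the quantity
$$\Psi=\prod_{\{e,\bar e\}}w(e)\ \Big/\ \prod_v m(v).$$

\begin{prpstn}\label{estimate}
Suppose that an ordinary step, on a cut of size $\tau$, multiplies $\Psi$ by $q$. Then $q\le1$, every touched edge has weight at least $q^2\tau$ in $\Delta'$, and every cut of the resulting tidy carrier has size at least $q^2\tau$.
\end{prpstn}

\begin{proof}
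Let $\tau'\ge\tau$ be the size of $(C',x)$. Operation (U1) creates an edge of weight $\mu$, and replaces a vertex with $\tau+\tau'$ turns by vertices with $\tau$ and $\tau'+\mu$ turns. So it multiplies $\Psi$ by
$$B=\frac{\mu}{\tau}\cdot\frac{\tau+\tau'}{\mu+\tau'}\le\frac{2\mu}{\tau+\mu}\le1,$$
where we used that $B$ is a non-increasing function of $\tau'$, because $\mu\le\tau$.

Let $a_j$ and $b_j$ be the values of $w(y_j)$ and $m(o(y_j))$ just before the $j$-th slide. That slide removes the $\mu$ turns $\{\bar g,y_j\}$. It lowers these two numbers by $\mu$ and changes no other factor of $\Psi$. Hence it multiplies $\Psi$ by $\theta(a_j)/\theta(b_j)$, where $\theta(a)=1-\mu/a$ is increasing. This ratio lies in $(0,1]$, since $\mu<a_j\le b_j$. Operation (T3) preserves $\Psi$, since both edges at an erased vertex have weight equal to its number of turns. Thus
\begin{equation}\label{eq1}
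q\le B\le\frac{2\mu}{\tau+\mu}\le 1.
\end{equation}

The $a_j$ turns at $\bar y_j$ survive the $j$-th slide, with $\bar g$ in place of $\bar y_j$ in some of them. If $j<k$, they are located at $o(y_{j+1})$, so $a_j\le b_{j+1}$. The product of the first $j$ ratios is therefore at most $\theta(a_j)/\theta(b_1)$. Put $z=a_j-\mu$. As $b_1=\tau'+\mu$, we get
\begin{equation}\label{eq2}
q\le B\,\frac{\theta(a_j)}{\theta(b_1)}=\frac{\tau+\tau'}{\tau\tau'}\cdot\frac{\mu z}{\mu+z}\le\frac2\tau\cdot\frac{\tau z}{\tau+z}=\frac{2z}{\tau+z}.
\end{equation}
The weight $\omega$ of a touched edge in $\Delta'$ is $\mu$ or one of the numbers $a_j-\mu$. By \eqref{eq1} and \eqref{eq2}, $q\le2\omega/(\tau+\omega)\le\sqrt{\omega/\tau}$, that is, $\omega\ge q^2\tau$.

Finally, consider a cut $(C_1,x_1)$ of the resulting carrier, and view it in $\Delta'$. If $C_1$ contains a touched edge, its size is at least $q^2\tau$ by the above. Otherwise, by Fact~\ref{turns}, $D$ induces a bijection between the turns meeting $C_1$ in $\Delta'$ and in $\Delta$. So in $\Delta$, the nodes of $C_1$ are connected to the edge $D(x_1)\notin C_1$, and every turn leaving $C_1$ ends there. Moreover, a turn from $x_1$ to a node outside $C_1$ is mapped to a turn from $D(x_1)$ to a node outside $C_1$. Thus $(C_1,D(x_1))$ is a cut of $\Delta$ of the same size, and this size is at least $\tau$.
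\end{proof}

\begin{prpstn}\label{count}
Every sequence of unzipping steps has length $O(r^3\log\ell)$.
\end{prpstn}

\begin{proof}
It suffices to show that a run of consecutive ordinary steps has length $O(r^2\log\ell)$. Let $\Psi_i$ be the value of $\Psi$ before the $i$-th step of the run, $\tau_i$ the size of its cut, and $q_i=\Psi_{i+1}/\Psi_i$. By Proposition~\ref{estimate}, $\log\Psi_i$ is non-increasing and $\log(\tau_i/\Psi_i^2)$ is non-decreasing. Both are $O(r\log\ell)$ in absolute value, as all the numbers $w(e)$, $m(v)$, $\tau_i$ lie between $1$ and $2\ell$. So the run splits into $O(r\log\ell)$ intervals, on each of which both quantities vary by less than $1/8$.

Fix such an interval, and let $M$ be the largest of its $\tau_i$. On this interval $\log\tau_i$ varies by less than $3/8$, so every step but the last satisfies $q_i^2\tau_i>2^{-5/8}M>M/2$. Call an edge \textit{settled} if it has weight at most $M$ and is not forced. We claim that each of these steps increases the number of settled edges.

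By Proposition~\ref{estimate}, $\mu>M/2$ and each $y_j$ has weight more than $M/2$ after the slides. So $y_j$ had weight more than $M$ before the step, and the settled edges are untouched. They keep their weights, and by Fact~\ref{turns} they do not become forced. In addition, $\bar g$ is settled at the end of (U2), since $\mu\le\tau_i\le M$. Operation (T3) does not erase the origin of a settled edge. This proves the claim.

As there are at most $6r$ edges, the interval has at most $6r+1$ steps.
\end{proof}

\subsection{Compressed paths}

We now relate the compressed size of a path with that of its label. The arguments follow the ideas of Je\.z's work on automata with compressed labels \cite{JezAutomata}, and the next fact is a version of the popped sequence property in \cite{I}. Positions in a word lie between letters, and an occurrence of a factor includes its two end positions.

\begin{fact}\label{offsets}
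Fix a recompression of $x$ with $R$ rounds. Each factor $y$ of $x$ has a set $S(y)$ of at most $2R+2$ positions with the following property. If an end of a block lies in an occurrence of $y$ which does not contain that block, then this end is at a position of $S(y)$.
\end{fact}

\begin{proof}
Let $B_i$ be the set of ends of the blocks of $x_i$. Whether an interior position of $B_i$ survives in $B_{i+1}$ depends only on the two adjacent letters of $x_i$. We define nested intervals $I_i$ of positions of $y$, possibly empty, such that in every occurrence of $y$ the ends of $I_i$ lie in $B_i$ and enclose the same factor of $x_i$. Let $I_0$ be the whole of $y$. The positions of $B_i$ strictly inside $I_i$ have the same fate in all occurrences, and we let $I_{i+1}$ be the interval spanned by those which survive.

Let $S(y)$ consist of the ends of all the $I_i$. By induction, a position of $B_i$ in an occurrence of $y$ is either in $S(y)$ or strictly inside $I_i$. In the latter case, both adjacent blocks of $x_i$ are contained in the occurrence.
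\end{proof}

Given $x$, its recompression and a word graph with $k$ edges, call a point \textit{special} if it is a vertex, or if it lies at a position of $S(\sigma(e))$ on an edge $e$ whose label occurs in $x$. Apart from the vertices, there are $O(k(R+1))$ special points.

\begin{prpstn}\label{read}
Let a folded word graph be given, with SLPs for its labels, together with a vertex $v$ and an SLP for a reduced word $x$. In polynomial time one can compute the longest prefix of $x$ that can be read from $v$, the point reached, and an SLP for the trace of the path.
\end{prpstn}

\begin{proof}
Compute a recompression of $x$ by Fact~\ref{recompression}. We describe a recursive procedure $\Read(X,p)$ which returns the same data for the word $[X]$ and the point $p$. Results are tabulated, and traces are variables of a common SLP. The procedure is only called on a block of $x$, with $p$ the point reached on reading the prefix of $x$ before that block.

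The first letter of $[X]$ determines the edge $e$ to follow from $p$; if there is none, the reading ends. Let $y$ be the part of $\sigma(e)$ beyond $p$. If $y$ is not a proper prefix of $[X]$, a longest common prefix computation gives the answer. Otherwise we say that the call is \textit{crossing}. Since $x$ is reduced, the path entered $e$ at its origin. So the block starts in an occurrence of $\sigma(e)$ which does not contain it, and $p$ is special by Fact~\ref{offsets}. Thus there are polynomially many distinct crossing calls.

A crossing call with $X\to YZ$ makes at most two calls. If $X\to Y^j$, we alternate two actions. We jump over as many of the remaining copies of $[Y]$ as form a prefix of the rest of the current edge, and then we call $\Read(Y,p')$ on the next copy. Such a call ends the reading, or starts at a vertex, or is crossing. Hence, unless we finish earlier, a point $p'$ recurs after polynomially many calls. From then on the reading is periodic. We skip all complete periods by a division, record the corresponding power in the trace, and read the last incomplete period as before. So each crossing call takes polynomial time, apart from its recursive calls.
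\end{proof}

Carriers are not folded in general, but their paths are compressible all the same.

\begin{prpstn}\label{small}
Suppose that $h_i$ has an SLP of size $s$. In every tidy carrier, the path $P_i$, viewed as a word on the edges, has an SLP of size bounded by a fixed polynomial in $s$ and $r$.
\end{prpstn}

\begin{proof}
We first note that, in the subdivided carrier, two paths with the same ends and the same reduced label are equal. Indeed both are reduced, and they are homotopic because $\sigma$ is injective on the fundamental group.

Take a recompression of $x=h_i$ as in Fact~\ref{recompression}. The path $P_i$ factors $x$ into occurrences of edge labels, and assigns a point to each position of $x$. Call a block \textit{inner} if it is contained in one of these occurrences. The trace of the corresponding subpath then has length at most 1. By Fact~\ref{offsets}, any other block, with letter $X$, corresponds to a subpath between special points $p$ and $p'$, and this subpath is determined by $(X,p,p')$. We introduce a variable for the trace of each such triple. There are polynomially many variables, and it remains to express each of them in terms of those of earlier rounds. This is immediate if $X\to YZ$.

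Let $X\to Y^j$. Group together the inner children that lie in the same edge occurrence, and let each non-inner child form a group by itself. Each group corresponds to a path between special points, labeled by a power of $[Y]$. Such a path is determined by its ends, together with its edge for an inner group. So the number $M$ of distinct such paths is polynomial. View them as the arcs of a directed graph, in which our block is a walk.

Mark the first use of each arc in this walk, and remove cycles from the stretches between marks until these stretches are simple paths. A walk of length $O(M^2)$ remains, and it still uses every arc. The removed arcs form a circulation, which is a sum of at most $M$ multiples of simple cycles. Insert the corresponding powers of cycles into the remaining walk. The new walk has the same ends as the original one, and uses each arc as many times, so its label is again $[Y]^j$. It is therefore the same path of the carrier. Its trace is a product of $O(M^2)$ traces of arcs and at most $M$ powers of traces of simple cycles, with exponents at most $|x|$. This takes rules of polynomial total size.
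\end{proof}

\subsection{Folding a compressed flower}

Let $G$ be obtained from the subdivided flower by some folds. It has rank at most $n$, and it is covered by loops at the base labeled by the reduced words $h_i$. So its non-base points have valence at least 2. Erasing those of valence 2 leaves at most $3n$ pairs of edges, which we call \textit{branches}. Each branch is traversed by one of the loops, so its label is a factor of some $h_i^{\pm1}$, and can be named by two positions. In particular, if the $h_i$ are given by SLPs, then $G$ has a description of polynomial size, however it was obtained.

We fold $G$ in \textit{passes}. A pass first orders the branches $e_1,\ldots,e_k$, from last to first. Let $S_j$ be the union of $e_1,\ldots,e_j$, so that $S_k=G$. If $S_j$ has a vertex of valence 1, we choose for $e_j$ the branch ending there. Otherwise we choose a longest branch of $S_j$.

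Then we treat $e_1,\ldots,e_k$ in turn. When $e_j$ is reached, all the folds of the pass have taken place within the image $R$ of $S_{j-1}$, and $R$ is folded. Add the ends of $e_j$ to $R$ as isolated vertices if necessary. Let $u$ be the longest prefix of $\sigma(e_j)$ that can be read in $R$ from $o(e_j)$.

\smallskip\noindent\textit{Case 1: $t(e_j)$ has valence 1 in $S_j$.} Fold the prefix $u$ onto $R$. What remains of $e_j$, if anything, is a hanging segment, and the image of $S_j$ is folded.

\smallskip\noindent\textit{Case 2: $S_j$ has no vertex of valence 1.} Let $u'$ be the longest suffix of $\sigma(e_j)$ that can be read in $R$ into $t(e_j)$. If $u$ or $u'$ has length at least $|\sigma(e_j)|/2$, fold that word onto $R$ and \textit{interrupt} the pass. Otherwise $\sigma(e_j)=uyu'$ with $y$ non-empty, and we fold both $u$ and $u'$ onto $R$. If the arc labeled $y$ is now a loop, write $y=zy'z\inv$ with $y'$ cyclically reduced, and fold the two copies of $z$ together. By the maximality of $u$ and $u'$, the image of $S_j$ is folded.

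\smallskip
The alternative in Case 2 is a quantitative form of the one between i-steps and reduced expansions in \cite{SW}. Treating a branch creates a bounded number of edges, all labeled by factors of branch labels. So a pass takes polynomial time, by Proposition~\ref{read}. At its end, we locate the labels of the new branches in the $h_i^{\pm1}$ by pattern matching. A pass that is not interrupted produces $\Gamma_A(H)$.

\begin{prpstn}\label{passes}
The number of passes is $O(n^4\log\ell)$.
\end{prpstn}

\begin{proof}
At most $n$ passes lower the rank of $G$. Consider a run of consecutive interrupted passes that do not. For a subgraph $U$ of the subdivided graph $G$, let $|U|$ be its number of pairs of transitions, and let $\kappa(U)=\beta(U)-\chi(U)$, where $\beta$ is the first Betti number and $\chi$ the Euler characteristic. Then $\kappa(U)\le\kappa(G)<2n$. For $1\le c\le\kappa(G)$, let
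$$N_c=\min\{|U| \mid \kappa(U)\ge c\},$$
an integer between $1$ and $\ell$. A fold that preserves the rank identifies two transitions with distinct termini. If both lie in $U$, it restricts to a homotopy equivalence from $U$ to its image. Otherwise it at most identifies two points of $U$. In either case $\kappa(U)$ does not decrease and $|U|$ does not increase. So no $N_c$ increases along the run.

Let a pass be interrupted at $S=S_j$. We claim that $\kappa(U\cup S)>\kappa(U)$ whenever $S\not\subseteq U$. Each point of $S$ outside $U$ has valence at least 2 in $S$, and none of its transitions is in $U$. Hence $\chi(U\cup S)\le\chi(U)$. If equality holds, the part added to $U$ is a disjoint union of circles, and $\beta$ increases. As $\beta$ cannot decrease, the claim follows.

Now choose $U$ minimizing $|U|-2|S|\kappa(U)$, and let $c=\kappa(U)$. By the claim, $S\subseteq U$, or else $U\cup S$ would do better. Comparison with the empty subgraph gives $c\ge1$ and $|U|\le4n|S|$. Minimality also gives $|U|=N_c$. Since $e_j$ is a longest branch of $S$, the pass lowers $|S|$, and hence $|U|$, by at least
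$$\frac{|\sigma(e_j)|}2\ge\frac{|S|}{6n}\ge\frac{N_c}{24n^2}.$$
So each pass of the run multiplies $\prod_cN_c$ by at most $1-1/(24n^2)$. This product lies between $1$ and $\ell^{2n}$, and the run has length $O(n^3\log\ell)$.
\end{proof}

Together with Proposition~\ref{read}, this removes the bound on the number of generators from Linton's theorem.

\begin{thrm}\label{folding}
Given an alphabet $A$ and SLPs for any number of generators of $H\le F(A)$, one can compute $\Gamma_A(H)$ in polynomial time, as a word graph with compressed labels. Whether a further compressed word lies in $H$ is decidable in polynomial time.
\end{thrm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deciding the free factor relation}

The letters that occur in the $h_i$ generate a free factor of $F$. To decide whether $H\leff F$, we may therefore discard the others, and assume that $r$ is at most the size of the input.

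\subsection{Deciding whether $H\leff F$: plain words}

Here we stay on the rose and modify the words. The nodes of $W$ are thus $*$ and the letters of $\tilde A$. An \textit{erasing pair} $(C,x)$ consists of a letter $x\in\tilde A$ and a set $C$ of nodes containing neither $x$ nor $x\inv$, such that some turn leaves $C$, and all such turns end at $x$. Each of these turns involves one occurrence of $x^{\pm1}$ in the $h_i$. The following is a version, for tuples of words, of the property studied in \cite{Ascari}.

\begin{fact}\label{erase}
Erasing these occurrences yields non-empty reduced words, which are the images of the $h_i$ under an automorphism of $F$. Each erasure replaces two turns by one.
\end{fact}

\begin{proof}
Let $\varepsilon$ be the indicator function of $C$. Consider the Whitehead automorphism $y\mapsto x^{\varepsilon(y)}yx^{-\varepsilon(y\inv)}$, followed by the conjugation $h\mapsto x^{-\varepsilon(*)}hx^{\varepsilon(*)}$. At a turn with nodes $y$ and $z$, from left to right, it inserts $x^{\varepsilon(z)-\varepsilon(y)}$. This is trivial unless the turn leaves $C$, in which case it cancels the designated occurrence. Two designated occurrences are never adjacent, since $x\inv\notin C$. An erasure thus replaces turns $\{c,x\}$ and $\{x\inv,z\}$ by $\{c,z\}$, where $c\in C$. We have $z\notin C$, as no turn joins $C$ to $x\inv$. So $z\ne c$, and the new words are reduced and non-empty.
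\end{proof}

We store the words as doubly linked lists. For each pair of adjacent nodes of $W$, we keep the doubly linked list of the turns between them, with pointers to and from their places in the words. These lists are reached through a search tree at each node. An erasure then costs $O(\log r)$, and the problem is to find erasing pairs quickly.

Let $W^+$ be the simple graph underlying $W$, modified in two ways. Every letter that no longer occurs, with either sign, is joined to $*$. Then a twin $*'$ is added, adjacent to $*$ and to all neighbors of $*$. As a result, a node which separates two others in $W^+$ must be a letter that occurs. Let $W^{++}$ be obtained from $W^+$ by adding all the edges $\{y,y\inv\}$. This graph is connected, since each word traces a walk in it from $*$. We maintain $W^+$ and $W^{++}$ as in Fact~\ref{dynamic}.

We also keep a list $Q$ of pairs of nodes, subject to the following invariant:
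\begin{quote}
the graph $W^+$, with the pairs of $Q$ as additional edges, is connected, and remains so when any one letter is removed.
\end{quote}
Initially, $Q$ consists of the pairs $\{y,*\}$ with $y\in\tilde A$. Whenever an erasure makes an edge disappear from $W^+$, we add this edge to $Q$, which preserves the invariant. As long as $Q$ is not empty, we examine one of its pairs $\{y,z\}$.

\smallskip\noindent\textit{Case 1: $y$ and $z$ are connected in $W^+$, and no other node separates them.} We remove the pair from $Q$. The invariant still holds.

\smallskip\noindent\textit{Case 2: $y$ and $z$ are not connected in $W^+$.} A binary search along the forest path from $y$ to $z$ in $W^{++}$ finds two consecutive nodes, exactly one of which is connected to $y$ in $W^+$. This takes time $O(\log^2r)$. These nodes are of the form $x,x\inv$, for a letter $x$ that occurs. Let $C$ be the component of $x$ in $W^+$, with $x$ removed. The edges between $C$ and $x$ are all the edges at $x$, and we list them.

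\smallskip\noindent\textit{Case 3: $y$ and $z$ are connected in $W^+$, and a letter $x$ separates them.} If $x\inv$ is not connected to $x$, we choose $C$ as in Case 2. Otherwise, consider the two neighbors of $x$ on the forest path from $y$ to $z$. They lie in different components of $W^+-x$, so $x$ separates one of them, say $y'$, from $x\inv$. Query (b) detects this, as $x$ is then the separating node closest to $y'$. Let $C$ be the component of $y'$ in $W^+-x$. To list the edges between $C$ and $x$, we remove the last edge of the forest path from $y'$ to $x$, and repeat until $y'$ and $x$ are disconnected. We then put these edges back.

\smallskip
In Cases 2 and 3, $(C\setminus\{*'\},x)$ is an erasing pair. We never compute $C$ itself: the listed edges give access to the occurrences designated in Fact~\ref{erase}, and we collect and erase them. If there are $k\ge1$ such occurrences, then at most $2k$ edges were listed, and the whole operation takes amortized time $O(k\lambda(r))$ and adds $O(k)$ pairs to $Q$. At most $\ell$ letters are ever erased, so Case 1 also occurs only $O(\ell)$ times. The total time is $O(\ell\lambda(r))$.

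When $Q$ is empty, the current words generate $\varphi(H)$ for some automorphism $\varphi$. Let $A_0$ be the set of letters of $A$ that they use. By the invariant, the rose on $A_0$ is a tidy carrier for these words, and it has no cut. Proposition~\ref{nocut} gives $\cl(\varphi(H))=F(A_0)$. So $H\leff F$ if and only if $\Gamma_{A_0}(\varphi(H))$ has a single point, which we test by Fact~\ref{plainfold}. If $n=1$, this just means that the final word is a letter. We have proved the following.

\begin{thrm}\label{plain}
Given an alphabet $A$ of size $r$ and generators of $H\le F(A)$ of total length $\ell$, one can decide whether $H\leff F(A)$ in time
$$O\big(\ell\,\alpha(\ell)+\ell\,(\log r\,\log\log r)^2\big).$$
Whether a word of length $\ell$ is primitive can be decided in time $O(\ell\,(\log r\,\log\log r)^2)$, hence in time $O(\ell)$ in every fixed rank.
\end{thrm}

\begin{rmrk}
In fixed rank, $W^+$ has bounded size and Fact~\ref{dynamic} is not needed. The linear primitivity test then uses nothing more than linked lists.
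\end{rmrk}

\subsection{Deciding whether $H\leff F$: compressed words}\label{seccomp}

Now let the generators be given by SLPs. We reduce them, discard the empty ones, and let $s$ be the total size of the resulting SLPs. Then $n$, $r$ and $\log\ell$ are $O(s)$.

We tidy the rose, and perform unzipping steps until there is no cut. By Propositions~\ref{count} and~\ref{nocut}, we reach a carrier $\Delta$ with $L(\Delta)=\cl(H)$ after polynomially many steps. Along the way, the paths $P_i$ are stored as SLPs. The labels of a tidy carrier are factors of the $h_i^{\pm1}$, and are named by their positions.

Let us verify, using Fact~\ref{toolbox}, that a step takes time polynomial in the size of these data. The graph $W$, with multiplicities in binary, is obtained from the first and last edges of the $P_i$ and from the counts of their factors of length 2. A cut of least size is found among the components of the graphs $W_v-x$. Let $\varepsilon$ be the indicator function of $C$. Then (U1) consists of the substitution $e\mapsto\bar g^{\varepsilon(e)}e\,g^{\varepsilon(\bar e)}$, followed by $P\mapsto gP\bar g$ if $*\in C$, and by a free reduction.

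The slides of (U2) may be exponentially many, and we perform them all at once. After $j$ slides, an occurrence of $g$ is followed by the same edge as the corresponding occurrence of $gy_1\cdots y_j$ before the slides, or by no edge in both cases; this is because $g$ is never followed by $\bar g$. Therefore $u=y_1\cdots y_k$ is the longest word that follows every occurrence of $g$ in the paths $P_i^{\pm1}$ produced by (U1). We find $u$ by binary search along one such occurrence, comparing the number of occurrences of $gu$ with that of $g$. We then substitute $gu\inv$ for $g$ and reduce, and we let $\sigma(g)=\sigma(u)$. Finally, (T1) and (T2) are read off $W$, and (T3) erases and renames letters in the $P_i$.

To keep the SLPs from growing from one step to the next, we apply Fact~\ref{recompression} to each $P_i$ after each step. By Proposition~\ref{small}, the resulting sizes are bounded by a polynomial in $s$ that does not depend on the number of steps performed. So $\Delta$ is computed in polynomial time.

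Erasing the edges of a spanning tree of $\Delta$ from the $P_i$ expresses the $h_i$ on a basis $B$ of $\cl(H)$, and every element of $B$ is used. Then $H=\cl(H)$ if and only if $\Gamma_B(H)$ has a single point, and this is decided by Theorem~\ref{folding}. This establishes our second main result.

\begin{thrm}\label{compressed}
Given an alphabet $A$ and SLPs for any number of generators of $H\le F(A)$, one can decide in polynomial time whether $H\leff F(A)$. In particular, the compressed primitivity problem is in P, even if the rank is part of the input.
\end{thrm}

\begin{rmrk}
The compressed free factor problem is in fact P-complete. Indeed $\langle u^2\rangle\leff F$ if and only if $u=1$, and the compressed word problem is P-complete in the free group of rank 2 \cite{Lohrey}.
\end{rmrk}

\subsection{Deciding whether $H\leff K$}

We use the reduction of \cite{SW}. Compute $\Gamma_A(K)$ and read the generators of $H$ from its base. If one of them does not label a loop, then $H\not\le K$. Otherwise, erase the edges of a spanning tree from these loops. This expresses the generators of $H$ on a basis of $K$, without increasing their length, and we are back to the previous problem.

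For plain words, the reduction costs one application of Fact~\ref{plainfold}, and $O(\log r)$ per letter read. For compressed words, it takes polynomial time by Theorem~\ref{folding} and Proposition~\ref{read}.

\begin{crllr}\label{HK}
Given generators of $H,K\le F(A)$ of total length $\ell$, one can decide whether $H\leff K$ in time $O(\ell(\alpha(\ell)+\lambda(r')))$, where $r'=\max(|A|,\rank(K))$. If the generators are given by SLPs, one can decide it in polynomial time.
\end{crllr}

\subsection{Computing a complement}

Let us run the algorithm of Section~\ref{seccomp} from the rose on the whole of $A$. The group $L(\Delta)$ changes only during (T1) and (T2), and each time it is easy to complete a basis of the new group to a basis of the old one.

For (T1), extend a spanning tree of the new graph to one of the old graph, and take the basis elements indexed by the discarded edges outside this tree. For (T2), fix a spanning tree of the new graph. For each vertex that was split, into $v_1,\ldots,v_j$ say, take the elements $u_1u_i\inv$ with $2\le i\le j$, where $u_i$ labels the path from the base to $v_i$ in the tree. All the graphs involved have $O(r)$ edges. Collecting these elements, and a basis read off the last carrier, we obtain the following.

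\begin{prpstn}
Given SLPs for the $h_i$, one can compute in polynomial time SLPs for a basis of $\cl(H)$, and for elements completing it to a basis of $F(A)$. Each of these words is a letter or a product of $O(r)$ factors of the $h_i^{\pm1}$. In particular, if $H\leff F(A)$, this yields a complement of $H$.
\end{prpstn}

\end{document}
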